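\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\acts}{\circlearrowright}
\newcommand{\acted}{\circlearrowleft}
\DeclareMathOperator{\Burn}{Burn}
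\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Intransitive actions on $\bP^3$]
{Birational classification of intransitive actions on $\bP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to equivariant birationality, the faithful three-dimensional representations of all finite groups and, more generally, all intransitive actions on $\bP^3$. The proof combines a birationality criterion, valid in every dimension, with a mod $3$ invariant on the equivariant Burnside group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic zero. All faithful representations of $G$ are stably equivariantly birational. We ask when two of them, or more generally two faithful actions
$$
G\hookrightarrow \PGL_{n+1},
$$
are equivariantly birational, that is, conjugate in the Cremona group. This relation is denoted by $\sim_G$. An action on $\bP(V)$ is called \emph{intransitive} if the projective representation $V$ is reducible. An example is the compactification $\bP(1\oplus U)$ of a linear representation $U$.

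The following was known:
\begin{itemize}
\item Representations of abelian groups are classified by a determinant, due to Reichstein and Youssin \cite{RY}.
\item Actions on $\bP^2$ were classified by Cheltsov, Tschinkel, and Zhang \cite{CTZplane}.
\item Primitive actions on $\bP^3$ are birationally rigid, except for $\fA_5$ and $\fS_5$, by Cheltsov and Shramov \cite{CS3}.
\item Kresch and Tschinkel \cite{KT} found an algorithm for the class of a linear action in the equivariant Burnside group. They deduced that $C_n\times G'$ has nonbirational intransitive actions on $\bP^3$, when $\varphi(n)\ge 3$ and $G'\subset\GL_3$ lifts $\fS_4$, $\fA_5$, $\PSL_2(\bF_7)$, or $\fA_6$ \cite[Theorem 11.2]{KT}.
\item Tschinkel, Yang, and Zhang \cite{TYZ} implemented this algorithm and found more examples, among them actions of $\fD_5\times \fD_4$ preserving two skew lines. They record the classification on $\bP^3$ as an open problem.
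\end{itemize}

The last two items give sufficient conditions for nonbirationality, for particular groups. Our main result, Theorem~\ref{theo:main}, gives necessary and sufficient conditions, for \emph{every} finite group and \emph{every} pair of intransitive actions on $\bP^3$. For faithful three-dimensional representations $U$, $U'$ of a nonabelian group $G$ with center $C$, it reads as follows. Both are reducible or both are irreducible, and:
\begin{itemize}
\item Suppose $U=W\oplus\chi$ and $U'=W'\oplus\chi'$, where $W$, $W'$ have dimension $2$ and central characters $\epsilon$, $\epsilon'$. If $C$ is cyclic, then $U\sim_G U'$. Otherwise, $U\sim_G U'$ if and only if
$$
\bP(W)\cong\bP(W')\quad\text{and}\quad \epsilon\wedge\chi=\pm\epsilon'\wedge\chi'\in{\textstyle\bigwedge^2}C^\vee.
$$
\item Suppose $U$, $U'$ are irreducible, with central characters $\epsilon$, $\epsilon'$, and $C\ne1$. Then $U\sim_GU'$ if and only if
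$$
\bP(U)\sim_G\bP(U')\quad\text{and}\quad\epsilon=\pm\epsilon'.
$$
\item Suppose $U$, $U'$ are irreducible and $C=1$. Then $U\sim_GU'$ if and only if $G\cong\fA_5$, or $U'$ is a twist of $U$ or $U^\vee$ by a character.
\end{itemize}

Necessity in the second item is within reach of the argument of \cite{KT}, given the incompressibility results of \cite[Section 4]{CTZsegre}. We obtain it from a criterion that holds in all dimensions (Theorem~\ref{theo:central}), and that extends both this argument and the determinant of \cite{RY}.

The third item is a cancellation theorem. Here $U\sim_G\bP(U)\times\bP^1$, and one has to show that the planes stay distinct after multiplication by a line. We do this with a homomorphism from the Burnside group to $\bF_3$. For instance, for a prime $p\equiv1\pmod 3$, the faithful three-dimensional representations of the nonabelian group $C_p\rtimes C_3$ form exactly $(p-1)/6$ birational classes. We also find that the symbols with nontrivial stabilizer, computed in \cite{KT}, give a complete invariant of faithful irreducible three-dimensional representations (Corollary~\ref{coro:complete}).

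We do not classify transitive actions on $\bP^3$. Remark~\ref{rema:limit} describes an obstacle.

Section~\ref{sect:gen} collects the tools we use. Section~\ref{sect:central} contains the criterion in arbitrary dimension. In Section~\ref{sect:lines} we study products of two lines, and in Section~\ref{sect:torsion} irreducible representations of groups with trivial center. Section~\ref{sect:p3} assembles the classification and gives examples.

\section{Generalities}
\label{sect:gen}

Our $G$-varieties are irreducible, and the action may have a kernel. The sign $\cong$ between $G$-varieties means equivariant isomorphism. A factor $\bA^m$ always carries the trivial action. We call a $G$-variety $X$ \emph{ruled} if
$$
X\sim_G B\times\bA^1
$$
for some $G$-variety $B$. Character groups $H^\vee$ are written additively, and $\rk H$ is the minimal number of generators of a finite abelian group $H$.

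The finite subgroups of $\PGL_2$ are cyclic, dihedral ($\fD_m$, of order $2m$), $\fA_4$, $\fS_4$, or $\fA_5$. Only the cyclic ones fix a point of $\bP^1$. Lifts to $\GL_2$ of two generators of a Klein four-group anticommute. For odd $m$, the group $\fD_m$ lifts isomorphically to $\GL_2$.

\subsection*{Three standard facts}

\begin{lemm}[{\cite[Section 2]{RY}}]
\label{lemm:det}
Two generating $r$-tuples of a finite abelian group $M$ are in the same $\SL_r(\bZ)$-orbit if and only if they have the same determinant $b_1\wedge\dots\wedge b_r\in\bigwedge^rM$. They are in the same $\GL_r(\bZ)$-orbit if and only if the determinants agree up to sign. For $r>\rk M$ there is only one orbit.
\end{lemm}

The next statement is a form of the no-name lemma.

\begin{lemm}
\label{lemm:noname}
Let $B$ be a $G$-variety whose kernel $C$ is central in $G$. Two $G$-vector bundles $E$, $E'$ on $B$, whose fibers are isomorphic representations of $C$, are isomorphic over an invariant dense open subset. In particular, if $C=1$ and $E$ has rank $m$, then $\bP(E)\sim_GB\times\bA^{m-1}$.
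\end{lemm}

\begin{proof}
The generic fiber of $\mathcal{H}om_C(E,E')$ is a $k(B)$-vector space with a semilinear action of the Galois group $G/C$, so it has an invariant basis. The isomorphisms form a nonempty Zariski open subset, and this has a point over the infinite field $k(B)^G$.
\end{proof}

\begin{lemm}
\label{lemm:tsen}
Let a finite group $\Gamma$ act on projective lines $B$ and $B'$, faithfully on $B$. Then $B\times B'\sim_\Gamma B\times\bA^1$, over $B$. If both actions are faithful, then $B\times\bA^1\sim_\Gamma B'\times\bA^1$.
\end{lemm}

\begin{proof}
The generic fiber of $(B\times B')/\Gamma\to B/\Gamma$ is a smooth conic, which is split by Tsen's theorem. Pull back a splitting to $B$.
\end{proof}

\subsection*{Weak factorization}
Let $X$ and $X'$ be equivariantly birational smooth projective $G$-varieties. By \cite[Theorem 0.3.1]{AKMW} and the remarks following it, they are joined by a chain of blow-ups and blow-downs of smooth projective $G$-varieties, along smooth invariant centers. Moreover, each member of the chain has an equivariant morphism to $X$ or to $X'$.

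\subsection*{Amitsur groups}
An action on $\bP(V)$, the space of lines in $V$, has a class
$$
\alpha(V)\in \mathrm H^2(G,k^\times),
$$
the obstruction to lifting it to $V$. This class is killed by the dimension of any nonzero invariant subspace. The subgroup it generates is the Amitsur group of $\bP(V)$. The Amitsur group is a stable birational invariant of smooth projective $G$-varieties \cite{BCDP}.

\subsection*{Burnside groups}
We recall what we need from \cite{BnG} and \cite[Sections 2 and 3]{KT}. The group $\Burn_n(G)$ is generated by symbols
$$
(H,Y\acts K,\beta).
$$
The \emph{stabilizer} $H\subseteq G$ is abelian, $Y\subseteq Z_G(H)/H$ acts faithfully on a function field $K$ of transcendence degree $d$, and $\beta=(b_1,\dots,b_{n-d})$ is a sequence of nonzero characters generating $H^\vee$. (There is also a lifting condition, which plays no role here.) Symbols are taken up to conjugation and reordering of $\beta$, with further relations:

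\smallskip\noindent
\textbf{(B1):} The symbol is zero if $b_1+b_2=0$.

\smallskip\noindent
\textbf{(B2):} If $b_1=b_2$, the symbol equals $\Theta_2:=(H,Y\acts K(t),(b_2,b_3,\dots))$, with trivial action on $t$. If $b_1\ne b_2$, it equals
$$
(H,Y\acts K,(b_1,b_2-b_1,\dots))+(H,Y\acts K,(b_2,b_1-b_2,\dots))+\Theta_2,
$$
where now $\Theta_2$ is zero or a symbol $(\bar H,\bar Y\acts K(t),\bar\beta)$ with $1\ne\bar H\subsetneq H$ and $\bar Y\subseteq Z_G(H)/\bar H$.

\smallskip
A faithful action on a smooth projective $n$-fold $X$ can be brought by blow-ups into \emph{standard form}. This means that it is free outside an invariant simple normal crossing divisor, each of whose components is equal to or disjoint from each of its translates. On such a model, the class $[X\acted G]$ is the sum of the symbols $(H,Y\acts k(F),\beta)$, over $G$-orbits of pairs $(H,F)$ with $F$ a component of $X^H$ with generic stabilizer $H$. Here $\beta$ lists the normal weights. The class is an equivariant birational invariant \cite[Theorem 5.1]{BnG}.

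The term with $H=1$ merely records $k(X)$. We call the image of $[X\acted G]$ modulo the symbols with $H=1$ the \emph{reduced class}. Equality of reduced classes is preserved under restriction to subgroups, by the restriction formula of \cite[Section 7]{KTstruct}.

A symbol with $d=n-1$ is \emph{incompressible} if it never occurs as $\Theta_2$. Such symbols, up to conjugation, freely generate a direct summand of $\Burn_n(G)$ \cite[Proposition 3.4]{KT}.

\section{Central characters}
\label{sect:central}

Let $G$ act faithfully on $\bP(V)$, of any dimension $n$. Decompose
$$
V=V_0\oplus\dots\oplus V_r
$$
into irreducibles, and put
$$
P(V):=\bP(V_0)\times\dots\times\bP(V_r),\qquad \dim P(V)=n-r.
$$
Let $C=C(V)$ be the kernel of the action on $P(V)$. A lift of $c\in C$ acts on each $V_i$ by a scalar $t_i$, and we define $b_i\in C^\vee$ by $b_i(c):=t_i/t_0$. Then $b_0=0$, and $b_1,\dots,b_r$ generate $C^\vee$. So $\rho:=\rk C\le r$. We put
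$$
\delta(V):=b_1\wedge\dots\wedge b_r\in{\textstyle\bigwedge^r}C^\vee,
\qquad
Q(V):=P(V)\times\bA^{r-\rho}.
$$
Up to sign, $\delta(V)$ does not depend on the order of the summands.

By Schur's lemma, $C$ consists of the central elements $z\in G$ whose lifts to $\GL(V)$ commute with the lifts of all $g\in G$. The commutator of the lifts of $z$ and $g$ is a scalar, which depends only on $\alpha(V)$ and is multiplicative in $\alpha(V)$. Hence $C$ is determined by the Amitsur group. If $\alpha(V)=0$, then $C$ is the center of $G$.

\begin{theo}
\label{theo:central}
Let $G$ act faithfully on projective spaces $\bP(V)$ and $\bP(V')$ of the same dimension.
\begin{itemize}
\item[(i)] If $Q(V)$ is ruled and $Q(V)\sim_GQ(V')$, then $\bP(V)\sim_G\bP(V')$.
\item[(ii)] If $Q(V)$ is not ruled, then $\bP(V)\sim_G\bP(V')$ if and only if
$$
P(V)\sim_GP(V')\quad\text{and}\quad\delta(V)=\pm\delta(V').
$$
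\end{itemize}
\end{theo}

In (ii) we have $r=\rho$. The first condition forces $V$ and $V'$ to have the same $C$ and the same $r$, so the second condition makes sense.

We work with the model
$$
X(V):=\bP\big(\cO_0(-1)\oplus\dots\oplus\cO_r(-1)\big)\to P(V),
$$
where $\cO_i(-1)$ is the pullback of the tautological bundle on $\bP(V_i)$. It has an equivariant birational morphism to $\bP(V)$. It contains, as an open subset, the total space of $L_1\oplus\dots\oplus L_r$, where
$$
L_i:=\cO_0(1)\otimes\cO_i(-1)
$$
is a $G$-line bundle on which $C$ acts with weight $b_i$.

\subsection*{Birational maps}
Call a $G$-variety $B$ with kernel $C$ \emph{admissible} if every character of $C$ is the weight of a $G$-line bundle on an invariant dense open subset. This is a birational property, and $P(V)$ has it. The variety $B$ is admissible if and only if $B\times\bA^1$ is: pull back, or restrict to $B\times\{t\}$ for general $t$.

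For admissible $B$ and a sequence $\beta$ in $C^\vee$, let $B[\beta]$ be the total space of a sum of line bundles with weights $\beta$. By Lemma~\ref{lemm:noname}, it is well defined up to $\sim_G$, and
$$
B[\beta,0]\sim_GB[\beta]\times\bA^1\sim_G(B\times\bA^1)[\beta].
$$
If $\beta$ has length $m$ and $g\in\GL_m(\bZ)$, then the monomial map on the fibers gives $B[\beta]\sim_GB[g\beta]$.

\begin{proof}[Proof of Theorem~\ref{theo:central}: \textup{(i)} and sufficiency in \textup{(ii)}]
We have
$$
\bP(V)\sim_GP(V)[b_1,\dots,b_r],
$$
so sufficiency in (ii) follows from Lemma~\ref{lemm:det}. The same lemma lets us replace $(b_1,\dots,b_r)$ by $(\gamma,0,\dots,0)$, for some generating $\rho$-tuple $\gamma$. Thus $\bP(V)\sim_GQ(V)[\gamma]$. If $Q(V)\sim_GB\times\bA^1$, then
\begin{equation}
\label{eqn:ruled}
\bP(V)\sim_GB[\gamma,0].
\end{equation}
By Lemma~\ref{lemm:det}, the right-hand side does not depend on $\gamma$. Applying this to $V$ and $V'$, we get (i).
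\end{proof}

\subsection*{Fixed components}
Let $G$ act faithfully on a smooth projective variety $X$. The normal weights of a component $F$ of $X^C$ generate $C^\vee$, so $F$ has codimension at least $\rho$. If the codimension is $\rho$, then the weights are pairwise distinct, and we let $\pm\delta_F\in\bigwedge^\rho C^\vee$ be their determinant. Let $\Sigma(X)$ be the set of pairs
$$
(\text{$G$-birational type of $F$},\ \pm\delta_F),
$$
where $F$ runs over the components of $X^C$ that are $G$-invariant, of codimension $\rho$, and not ruled.

\begin{lemm}
\label{lemm:blowup}
Suppose that $X$ has an equivariant morphism to $P(V)$. Let $\widetilde X$ be the blow-up of $X$ along a smooth invariant center $Z$. Then $\Sigma(\widetilde X)=\Sigma(X)$.
\end{lemm}

\begin{proof}
We first show that every invariant irreducible subvariety $T\subseteq X^C$ is admissible. Its image in $\bP(V_i)$ is invariant, so it spans $\bP(V_i)$. If $g$ acts trivially on $T$, then this image, being irreducible, lies in a single eigenspace of $g$. Thus $g$ acts trivially on each $\bP(V_i)$, that is, $g\in C$. Line bundles of all weights are pulled back from $P(V)$.

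Let $N$ be the normal bundle of $Z$. There are two kinds of components of $\widetilde X^C$. The first are the strict transforms of the components of $X^C$ not contained in $Z$. They contribute the same pairs as before. The second are the bundles
$$
\widetilde F=\bP(N_\chi)\to T,
$$
where $T$ is a component of $Z^C$ and $N_\chi\ne0$ is the summand of $N|_T$ of a weight $\chi\ne0$.

Suppose that $\widetilde F$ contributes to $\Sigma(\widetilde X)$. Then $T$ is invariant, hence admissible. By Lemma~\ref{lemm:noname}, $N_\chi$ is generically a sum of $m$ copies of one line bundle, so $\widetilde F\sim_GT\times\bA^{m-1}$. As $\widetilde F$ is not ruled, $m=1$. Therefore $T\cong\widetilde F$ has codimension $\rho$ in $X$, and it must be a component of $X^C$. The normal bundle of $\widetilde F$ has the same weights as
$$
N_{T/Z}\oplus N_\chi\oplus\mathcal{H}om(N_\chi,N|_T/N_\chi).
$$
These arise from the normal weights of $T$ by subtracting $\chi$ from some of the others. So $\delta_{\widetilde F}=\pm\delta_T$, and the pair belongs to $\Sigma(X)$.

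Conversely, let $F\subseteq Z$ contribute to $\Sigma(X)$. Then $F$ is a component of $Z^C$. Any weight $\chi$ of $N|_F$ is nonzero and has multiplicity one. Since $C$ is central, $\bP(N_\chi)\cong F$ is $G$-invariant. By the same computation, it contributes the same pair to $\Sigma(\widetilde X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:central}: necessity in \textup{(ii)}]
The Amitsur groups agree, so $C(V)=C(V')$. By weak factorization and Lemma~\ref{lemm:blowup},
$$
\Sigma(X(V))=\Sigma(X(V')).
$$
The components of $X(V)^C$ are the subbundles $\bP(\bigoplus_{b_i=b}\cO_i(-1))$. One with $m$ summands is birational to $P(V)\times\bA^{m-1}$ and has codimension $r+1-m$. It can contribute only if $m=1$ and $r=\rho$. When $r=\rho$, the $b_i$ are pairwise distinct, and every component is a copy of $P(V)$ with determinant $\pm\delta(V)$. Thus $\Sigma(X(V))$ is empty if $Q(V)$ is ruled, and equals $\{(P(V),\pm\delta(V))\}$ otherwise. The same holds for $V'$, and the claim follows.
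\end{proof}

\begin{exam}
\label{exam:ed}
Let $U$ be a faithful representation whose dimension is the essential dimension of $G$. Then $Q(1\oplus U)$ is not ruled, since \eqref{eqn:ruled} would give a dominant equivariant map from $U$ to the faithful $G$-variety $B[\gamma]$ of smaller dimension. By \cite{KM}, this applies to every faithful representation of least dimension of a $p$-group.

For instance, an extraspecial group of order $p^{2m+1}$, with $p$ odd, has $p-1$ faithful representations $U_\epsilon$ of dimension $p^m$, indexed by their central characters. They are monomial, and inverting the coordinates gives $U_\epsilon\sim_GU_\epsilon^\vee=U_{-\epsilon}$. By Theorem~\ref{theo:central}(ii), they form exactly $(p-1)/2$ birational classes.
\end{exam}

\section{Products of two lines}
\label{sect:lines}

A \emph{product surface} for a finite group $\Gamma$ is
$$
S=B_1\times B_2,\qquad B_i\cong\bP^1,
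$$
where $\Gamma$ acts on each $B_i$ without a fixed point, and faithfully on $S$. Let $K_i$ be the kernel of the action on $B_i$. Then $K_1\cap K_2=1$, and $\Gamma_i:=\Gamma/K_i$ is not cyclic. If $V$ is a sum of two irreducibles of dimension $2$, then $P(V)$ is a product surface for $G/C$.

\begin{lemm}
\label{lemm:ruled}
A product surface $S$ is ruled if and only if $\Gamma$ embeds in $\PGL_2$. In that case, $S\sim_\Gamma B\times\bA^1$ for every faithful action on $B\cong\bP^1$.
\end{lemm}

\begin{proof}
If $S$ is ruled, then $\Gamma$ acts faithfully on a rational curve. Conversely, let $\Gamma$ embed in $\PGL_2$. By Lemma~\ref{lemm:tsen}, it is enough to find a birational product of two lines with faithful action on one of them. So assume $K_1,K_2\ne1$.

Then $\Gamma$ has two minimal normal subgroups and is not cyclic, so $\Gamma=A\rtimes\langle g\rangle$ is dihedral, with $A$ cyclic. On each $B_i$, the group $A$ has exactly two fixed points, and $g$ exchanges them. In suitable coordinates $x_i$, the group $A$ acts by characters $a_i$, and $g$ acts by $x_i\mapsto x_i^{-1}$. Monomial changes of coordinates commute with inversion. By Lemma~\ref{lemm:det}, one of them turns $(a_1,a_2)$ into $(a,0)$, where $a$ generates $A^\vee$. Now the action on the first factor is faithful.
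\end{proof}

\subsection*{Birational types of the surfaces}
Actions that exchange the two rulings are treated in \cite{CTZdp}. For product surfaces we use elementary transformations, as in \cite{PSY} and \cite{CTZplane}.

\begin{defi}
\label{defi:modif}
Suppose that $K_1$ is cyclic and nontrivial. A \emph{modification} of $S$ is a surface $B_1\times B_2'$, where $\Gamma$ acts on $B_2'\cong\bP^1$, the action of $K_1$ is faithful, and there is a $\Gamma$-equivariant bijection of two-point sets
$$
B_2^{K_1}\to(B_2')^{K_1}
$$
preserving the characters of $K_1$ on the tangent lines.
\end{defi}

\begin{prop}
\label{prop:surfaces}
Suppose that $\Gamma$ does not embed in $\PGL_2$. Two product surfaces are equivariantly birational if and only if they are connected by a chain of isomorphisms, exchanges of the factors, and modifications.
\end{prop}

\begin{proof}
By assumption, $K_1\ne1$. The projection $S\to B_1$ has no invariant section. Indeed, such a section would be an equivariant map $B_1\to B_2$. It could not be constant, so we would have $K_1\subseteq K_2$.

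By the equivariant Sarkisov program \cite[Section 7]{DI}, a birational map between product surfaces is a composition of links. Since $S$ has no $(-1)$-curves, a link starting from $S\to B_1$ is either the exchange of the rulings or an elementary transformation over $B_1$. The latter ends at a Hirzebruch surface, again without an invariant section. It therefore ends at a product surface $B_1\times B_2'$.

It remains to decide when $B_1\times B_2$ and $B_1\times B_2'$ are birational over $B_1$. This happens when there is an equivariant rational map $\phi\colon B_1\dashrightarrow I$, where $I$ is the variety of $K_1$-equivariant isomorphisms $B_2\to B_2'$. If $K_1$ is not cyclic, then its centralizer in $\PGL_2$ is finite. So $\phi$ is constant, and $B_2\cong B_2'$.

If $K_1$ is cyclic, then the components of $I$ are copies of $\bG_m$, indexed by the bijections of the $K_1$-fixed points that preserve tangent characters. The image of $\phi$ lies in an invariant component, so $B_1\times B_2'$ is a modification. Conversely, given an invariant component, apply Lemma~\ref{lemm:tsen} to the action of $\Gamma/K_1$ on $B_1$ and on the compactification of this component. A general constant section of $B_1\times\bA^1$ provides $\phi$.
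\end{proof}

Since $\Gamma$ has finitely many actions on $\bP^1$, this is a finite criterion.

\subsection*{Multiplication by a line}

\begin{prop}
\label{prop:skew}
Let $G$ act faithfully on $\bP(V)$ and $\bP(V')$, where $V$ and $V'$ are each a sum of two irreducibles of dimension $2$. Suppose that $\alpha(V)=\alpha(V')$, that $C=1$, and that $G$ does not embed in $\PGL_2$. Then $Q(V)\sim_GQ(V')$.
\end{prop}

\begin{proof}
Write $V=W_1\oplus W_2$, $B_i=\bP(W_i)$, and $G_i=G/K_i$, so that
$$
Q(V)=B_1\times B_2\times\bA^1.
$$
Both $K_i$ are nontrivial, and $K_2$ embeds as a normal subgroup of $G_1$.

\emph{Step 1: the kernels.} Let $g\in K_2$ and $h\in G$ have commuting images in $G_1$. Then $[g,h]\in K_1\cap K_2=1$. So the commutator of their lifts is a scalar on $V$. This scalar is $1$, because the lift of $g$ is a scalar on $W_2$. Thus no involution of $K_2$ lies in a Klein four-subgroup of $G_1$.

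In a noncyclic finite subgroup of $\PGL_2$, other than $\fD_m$ with $m$ odd, every involution lies in a Klein four-subgroup. So if $|K_2|$ is even, then $G_1\cong\fD_m$ with $m$ odd, and $K_2$ maps onto $G_1$. Then $G=K_1\times K_2$, and $K_1\cong G_2$ has even order too. By symmetry, one of the following holds:
\begin{itemize}
\item[(a)] $G=K_1\times K_2$, and both factors are dihedral of twice odd order;
\item[(b)] $K_1$ and $K_2$ have odd order.
\end{itemize}
In both cases $G_i$ has a nontrivial normal subgroup of odd order. So $G_i$ is dihedral, and its elements of odd order form a cyclic group $O_i\ne1$. Let
$$
s_i\colon G\to\{\pm1\}
$$
be the nontrivial character by which $G$ permutes the two points of $B_i^{O_i}$. Then $G$ acts on $O_i$ through $s_i$. The elements of odd order in $G$ form a subgroup $O\subseteq O_1\times O_2$, which maps onto both factors. The set $\{s_1,s_2\}$ can be read off from the composition factors of the $G$-module $O$. So we may number the summands of $V'$ so that it has the same $s_1$ and $s_2$.

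\emph{Step 2: the case $s_1=s_2$.} Put $A:=\ker(s_1)$, and fix $g\in G\setminus A$. In suitable coordinates on $B_1$ and $B_2$, the group $A$ acts by characters $a_1$, $a_2$, and $g$ acts by inversion. In particular, $A$ is abelian of rank at most $2$. By Lemma~\ref{lemm:noname}, we may replace the factor $\bA^1$ of $Q(V)$ by the representation $s_1$. This is birational to $\bG_m$, with $A$ acting trivially and $g$ by inversion. Hence $Q(V)\sim_G\bG_m^3$, where $A$ acts with weights $(a_1,a_2,0)$ and $g$ by inversion. The same holds for $V'$, with other weights. By Lemma~\ref{lemm:det}, the two actions differ by a monomial map.

\emph{Step 3: the case $s_1\ne s_2$.} Some element of $G$ acts trivially on one of $O_1$, $O_2$ and inverts the other. Hence $O=O_1\times O_2$, and $O_i$ is the $s_i$-eigenspace of $O$.

In case (a), $\alpha(V)=0$, since $G_1$ lifts to $\GL_2$. The group $K_i$ is generated by the involutions in $\ker(s_i)$.

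In case (b), $K_1=O_2$ and $K_2=O_1$. A Sylow $2$-subgroup of $G$ embeds in both $G_i$. It is therefore dihedral, with two distinct cyclic subgroups of index $2$, the kernels of $s_1$ and $s_2$. So it is a Klein four-group, and $\alpha(V)\ne0$. We note that here, too, $G\cong\fD_m\times\fD_{m'}$ with $m$, $m'$ odd.

Thus $V$ and $V'$ fall under the same case and have the same kernels $K_i$. Lemma~\ref{lemm:tsen}, applied to $G_1$ and then to $G_2$, gives
\[
B_1\times B_2\times\bA^1\sim_GB_1'\times B_2\times\bA^1\sim_GB_1'\times B_2'\times\bA^1.\qedhere
\]
\end{proof}

\section{Groups with trivial center}
\label{sect:torsion}

\subsection*{Modular symbols}
Let $\omega$ satisfy $\omega^2+\omega+1=0$, and let $\mu_6$ be the group of units of $\bZ[\omega]$. Let $M\ne0$ be a finite cyclic $\bZ[\omega]$-module of order prime to $3$. We consider functions
$$
\lambda\colon M\times M\to\bF_3
$$
such that
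\begin{gather}
\lambda(a,b)=\lambda(b,a)=-\lambda(-a,b)=\lambda(\omega a,\omega b),\label{eqn:L1}\\
\lambda(a,b)+\lambda(b,c)+\lambda(c,a)=0\quad\text{when }a+b+c=0.\label{eqn:L2}
\end{gather}
These are Manin's relations for modular symbols, with additional symmetries. Their connection with blow-up relations was discovered by Kontsevich, Pestun, and Tschinkel \cite{KPT}.

By \eqref{eqn:L1}, $\lambda(0,a)=0$. Applying \eqref{eqn:L2} to $(a,-a,0)$ and $(a,-b,b-a)$, we get
\begin{equation}
\label{eqn:L3}
\lambda(a,\pm a)=0,\qquad\lambda(a,b)=\lambda(a,b-a)+\lambda(b,a-b).
\end{equation}

\begin{lemm}
\label{lemm:symbol}
Let $u$ and $u'$ be generators of the $\bZ[\omega]$-module $M$, with $u'\notin\mu_6u$. Then there is a function $\lambda$ satisfying \eqref{eqn:L1} and \eqref{eqn:L2}, with
$$
\lambda(u,\omega u)\ne\lambda(u',\omega u').
$$
\end{lemm}

\begin{proof}
Let $\Omega$ be the set of pairs $(a,b)$ generating $M$ as a group, modulo the diagonal action of $\mu_6$. An element of $\bZ[\omega]$ acts on $\bigwedge^2M$ by its norm, so the determinant $a\wedge b$ is defined on $\Omega$. The group $\SL_2(\bZ)$ is generated by
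$$
\sigma(a,b)=(b,-a),\qquad\tau(a,b)=(b,-a-b),
$$
and $\sigma^2=\tau^3=1$ on $\Omega$. Each generator $v$ of $M$ gives two fixed points of $\tau$,
$$
x_v:=(v,\omega v),\qquad\bar x_v:=(\omega v,v).
$$
Each of them determines the orbit $\mu_6v$. We never have $x_v=\bar x_w$, since this would give $\omega^2w=w$, whereas $1-\omega^2$ divides $3$ and is invertible on $M$.

We choose a fixed point $y\notin\{x_u,\bar x_u\}$ of $\tau$ with the same determinant as $x_u$. Put $d:=u\wedge\omega u$ and $d':=u'\wedge\omega u'$.
\begin{itemize}
\item If $d'=\pm d$, let $y$ be one of $x_{u'}$, $\bar x_{u'}$ that has determinant $d$.
\item If $d'\ne\pm d$, then $d\ne-d$, since both $d$ and $d'$ generate $\bigwedge^2M$. The norm form of $\bZ[\omega]$ is nondegenerate modulo each prime other than $3$. By Hensel's lemma and the Chinese remainder theorem, some $\nu\in\bZ[\omega]$ has norm $\equiv-1\pmod{|M|}$. Then $v:=\nu u$ is a generator with $v\wedge\omega v=-d$. In particular, $v\notin\mu_6u\cup\mu_6u'$. Let $y:=\bar x_v$.
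\end{itemize}
By Lemma~\ref{lemm:det}, $x_u$ and $y$ are in the same $\SL_2(\bZ)$-orbit. So there are $z_1,\dots,z_m\in\Omega$ with $z_1=x_u$ and $\sigma z_m=y$, such that $z_{j+1}$ lies in the $\tau$-orbit of $\sigma z_j$ for $j<m$. Using indicator functions, define
$$
f:=\sum_{j=1}^m(\mathbf 1_{z_j}-\mathbf 1_{\sigma z_j})\colon\Omega\to\bF_3.
$$
Then $f\circ\sigma=-f$. The sum of $f$ over a $\tau$-orbit telescopes: it is $1$ for $\{x_u\}$, it is $-1$ for $\{y\}$, and it is $0$ for every other orbit. Since $3=0$ in $\bF_3$, we have
$$
f+f\circ\tau+f\circ\tau^2=0
$$
everywhere, including at the fixed points.

Extend $f$ by zero to the pairs that do not generate $M$, and put
$$
\lambda(a,b):=f(a,b)+f(b,a).
$$
The identity $f\circ\sigma=-f$ gives $f(b,-a)=-f(a,b)$ and $f(-a,b)=-f(b,a)$, whence \eqref{eqn:L1}. The identity for $\tau$, at $(a,b)$ and at $(b,a)$, gives \eqref{eqn:L2}. Finally,
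$$
\lambda(u,\omega u)=f(x_u)+f(\bar x_u)=1,
$$
while $\lambda(u',\omega u')$ is $-1$ in the first case and $0$ in the second.
\end{proof}

\subsection*{A homomorphism on the Burnside group}
Let $A$ be the abelian group with $A^\vee=M$, and put $G_0:=A\rtimes C_3$, where $C_3$ acts through $\omega$. The subgroup $A$ is its own centralizer. We abbreviate $(A,1\acts K,\beta)\in\Burn_3(G_0)$ to $\beta$, since the field will not matter.

\begin{lemm}
\label{lemm:Phi}
Let $\lambda$ satisfy \eqref{eqn:L1} and \eqref{eqn:L2}. There is a homomorphism $\Phi_\lambda\colon\Burn_3(G_0)\to\bF_3$ with
\begin{align*}
(a,b,c)&\mapsto\lambda(a,b)+\lambda(b,c)+\lambda(c,a),\\
(a,b)&\mapsto2\lambda(a,b),
\end{align*}
which vanishes on the symbols $(a)$ and on all symbols with stabilizer other than $A$.
\end{lemm}

The coefficient $2$ is modeled on the comparison map between the two kinds of symbol groups in \cite{KPT}.

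\begin{proof}
Reordering and conjugation are respected, by \eqref{eqn:L1}. No abelian subgroup properly contains $A$, so we only need to check the relations that start from a symbol with stabilizer $A$.

The symbols $(a,-a,c)$ and $(a,-a)$ map to $0$, which is \textbf{(B1)}. For \textbf{(B2)} with equal characters, both $(a,a,c)$ and $(a,c)$ map to $2\lambda(a,c)$, and both $(a,a)$ and $(a)$ map to $0$.

For $a\ne b$, the term $\Theta_2$ maps to $0$. The relation for $(a,b)$ then follows from \eqref{eqn:L3}. Again by \eqref{eqn:L3}, the image of $(a,b-a,c)+(b,a-b,c)$ is
$$
\lambda(a,b)+\lambda(a,c)+\lambda(b,c)+\lambda(b-a,c)+\lambda(a-b,c).
$$
The last two terms cancel, by \eqref{eqn:L1}.
\end{proof}

\subsection*{Cancellation}

\begin{theo}
\label{theo:centerless}
Let $G$ have trivial center, and let $U$ and $U'$ be faithful irreducible representations of dimension $3$. The following are equivalent.
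\begin{itemize}
\item[(i)] $U\sim_GU'$.
\item[(ii)] $\bP(1\oplus U)$ and $\bP(1\oplus U')$ have the same reduced class.
\item[(iii)] $G\cong\fA_5$, or $\bP(U')\cong\bP(U)$, or $\bP(U')\cong\bP(U^\vee)$.
\end{itemize}
\end{theo}

\begin{proof}
The action on $\bP(U)$ is faithful, so $U\sim_G\bP(U)\times\bA^1$ by Lemma~\ref{lemm:noname}. Clearly (i) implies (ii).

Assume (iii). The flag variety of $U$ is the projectivization of a $G$-vector bundle of rank $2$, both over $\bP(U)$ and over $\bP(U^\vee)$. Hence
$$
\bP(U)\times\bA^1\sim_G\bP(U^\vee)\times\bA^1.
$$
The two actions of $\fA_5$ on $\bP^2$ are equivariantly birational; see \cite[Section 4]{CTZplane}. This proves (i).

Now assume (ii). By Blichfeldt's classification \cite[Section 4.2]{DI}, a primitive subgroup of $\PGL_3$ is $\fA_5$, $\PSL_2(\bF_7)$, $\fA_6$, or one of three subgroups of the Hessian group. The group $\fA_6$ has no faithful three-dimensional representation. The last three groups contain a subgroup $C_3^2$ without fixed points on $\bP^2$, so they do not lift to $\GL_3$. For $\fA_5$, (iii) holds by definition. It also holds for $\PSL_2(\bF_7)$, whose two irreducible three-dimensional representations are dual. So we may assume that $U$ and $U'$ are monomial.

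\emph{The group.} Let $A$ be the diagonal subgroup for $U$, so that $G/A$ is $C_3$ or $\fS_3$. Since $U$ is irreducible, $A\ne1$. Let $G_0$ be the preimage of $C_3$, and let $\omega$ denote the action of a generator of $C_3$ on $A$ and on $M:=A^\vee$. An element of $A$ fixed by $\omega$ is scalar, hence trivial. So $1-\omega$ is invertible. It follows that $1+\omega+\omega^2=0$, and that $3=(1-\omega)(1-\omega^2)$ is invertible on $M$. Thus $3\nmid|A|$ and $G_0=A\rtimes C_3$.

Every element of $G_0\setminus A$ has order $3$. Hence $G_0$ is the subgroup generated by the elements of order $3$ in $G$, and $A=[G_0,G_0]$. These subgroups are therefore the same for $U$ and $U'$.

The weights of $A$ on $U$ are three distinct characters $\chi$, $\omega\chi$, $\omega^2\chi$. By faithfulness, $\chi$ generates the $\bZ[\omega]$-module $M$, and so does
$$
u:=(\omega-1)\chi.
$$
Define $\chi'$ and $u'$ for $U'$ in the same way.

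\emph{The class.} The group $A$ fixes three points of $\bP(U)$, which $G_0/A$ permutes simply transitively. At one of them, say $q$, the weights are
$$
((\omega-1)\chi,(\omega^2-1)\chi)=(u,-\omega^2u).
$$
Let $S\to\bP(U)$ be a standard model for $G_0$, obtained by blowing up orbits. Then $S\times\bP^1$, with trivial action on the second factor, is a standard model of $U$. Its symbols with stabilizer $A$ correspond to the components of $S^A$ over $q$. An isolated point with weights $a$, $b$ gives the symbol $(a,b)$, and a curve gives a symbol $(a)$.

Consider the sum of $\lambda(a,b)$ over the isolated fixed points above $q$. It is unchanged by a blow-up, because of \eqref{eqn:L3}. Indeed, a point $(a,b)$ with $a\ne b$ is replaced by the points $(a,b-a)$ and $(b,a-b)$. A point $(a,a)$ is replaced by a fixed curve. A point on a fixed curve gives rise to a point $(a,-a)$. Therefore
$$
\Phi_\lambda([\bP(1\oplus U)\acted G_0])=2\lambda(u,-\omega^2u)=-2\lambda(u,\omega u)=\lambda(u,\omega u).
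$$

\emph{Conclusion.} By (ii), restricted to $G_0$, we have $\lambda(u,\omega u)=\lambda(u',\omega u')$ for all $\lambda$. Lemma~\ref{lemm:symbol} gives $\chi'\in\mu_6\chi$. After replacing $U'$ by its dual if necessary, we may assume that $\chi$ is a weight of $U'$. Then $U$ and $U'$ are induced from characters of the stabilizer $G_\chi$ of $\chi$, both extending $\chi$. These differ by a character of $G_\chi/A$, a group of order at most $2$, and this character extends to $G/A$. So $U'$ is a twist of $U$ by a character, and (iii) holds.
\end{proof}

\section{Intransitive actions on $\bP^3$}
\label{sect:p3}

The \emph{type} of an action on $\bP^3=\bP(V)$ is the list of the dimensions of the irreducible summands of $V$. If there is a summand of dimension $1$, we may write $V=1\oplus U$, where $U$ is a faithful linear representation.

\begin{lemm}
\label{lemm:31}
Let $U$ be a faithful irreducible three-dimensional representation of $G$.
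\begin{itemize}
\item[(i)] The $G$-variety $\bP(U)$ is not ruled.
\item[(ii)] Every faithful intransitive action on $\bP^3=\bP(V')$ with $\alpha(V')=0$ has type $(3,1)$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $\Gamma$ be the image of $G$ in $\PGL(U)$. Suppose $\bP(U)\sim_\Gamma B\times\bA^1$, with $B\cong\bP^1$. The Amitsur group for $\Gamma$ is killed by $3$ and by $2$, so it is zero. Then $\Gamma\subset\PGL_2$ contains no Klein four-group, so it is cyclic or dihedral. It then has an orbit of length at most $2$ on $\bP(U)$, contrary to irreducibility.

(ii) Otherwise, $V'$ is a faithful linear representation whose summands have dimension at most $2$. An involution in $[G,G]$ would act on each summand with determinant $1$, hence by a scalar. It would be central, and would act on $U$ by $-1$, which has determinant $-1$. So $[G,G]$ has odd order. It follows that each two-dimensional summand has dihedral image in $\PGL_2$. Thus $G$ has a normal abelian subgroup of index dividing $4$. By It\^o's theorem, $\dim U$ divides this index, a contradiction.
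\end{proof}

\begin{theo}
\label{theo:main}
Let $G$ act faithfully and intransitively on three-dimensional projective spaces $\bP(V)$ and $\bP(V')$. If $\alpha(V)\ne\alpha(V')$, the actions are not equivariantly birational.

Suppose that $\alpha(V)=\alpha(V')$, so that $C(V)=C(V')=:C$. Write $P$, $\delta$ and $P'$, $\delta'$ for the invariants of $V$ and $V'$ from Section~\ref{sect:central}. In each of the following cases, $V'$ has the same type as $V$, and $\bP(V)\sim_G\bP(V')$ if and only if the stated criterion holds.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\text{Type of $V$}&\text{Condition}&\text{Criterion}\\ \hline
1&(1,1,1,1)&\rk C=3&\delta'=\pm\delta\\
2&(2,1,1)&\rk C=2&P'\cong P,\ \ \delta'=\pm\delta\\
3&(3,1)&C\ne1&P'\sim_GP,\ \ \delta'=\pm\delta\\
4&(2,2)&C\ne1,\ \ G/C\not\hookrightarrow\PGL_2&P'\sim_GP,\ \ \delta'=\pm\delta\\
5&(3,1)&C=1,\ \ G\not\cong\fA_5&P'\cong P\ \text{ or }\ P'\cong P^\vee
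\end{array}
$$
Here $P^\vee$ is the dual plane. In all other cases, $\bP(V)\sim_G\bP(V')$.
\end{theo}

The condition $P'\sim_GP$ is explicit. In Case 4, it is given by Proposition~\ref{prop:surfaces}. In Case 3, it is given by \cite[Theorem 1.2 and Section 4]{CTZplane}. Namely, two nonisomorphic transitive actions of $G/C$ on $\bP^2$ are birational exactly when they are imprimitive and conjugate under the standard Cremona involution, or $G/C$ is one of the primitive groups $\fA_5$ and $C_3^2\rtimes C_4$.

\begin{proof}
Both $V$ and $V'$ have a summand of dimension at most $2$, so their classes are killed by $2$. Hence the Amitsur groups agree only if the classes do. From now on, assume $\alpha(V)=\alpha(V')$.

We compare types. Type $(1,1,1,1)$ means that $G=C$. By Lemma~\ref{lemm:31}(ii), if one action has type $(3,1)$, then so does the other. For type $(2,1,1)$, the group $G/C$ embeds in $\PGL_2$, and for type $(2,2)$ we have $\rk C\le1$. So the types agree in all five cases.

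In Cases 1--4 we have $Q(V)=P$, and this variety is not ruled. This is clear for a point and for a line with nontrivial action. In Cases 3 and 4 it follows from Lemmas~\ref{lemm:31}(i) and~\ref{lemm:ruled}. So the criterion is Theorem~\ref{theo:central}(ii). Case 5, and type $(3,1)$ with $G\cong\fA_5$, are covered by Theorem~\ref{theo:centerless}.

Three possibilities remain. Put $\rho=\rk C$.
\begin{itemize}
\item Both actions have type $(1,1,1,1)$, and $\rho\le2$. Then $Q(V)=Q(V')=\bA^{3-\rho}$.
\item Each action has type $(2,1,1)$ or $(2,2)$, the group $G/C$ acts faithfully on a projective line $B$, and $\rho\le1$. By Lemmas~\ref{lemm:tsen} and~\ref{lemm:ruled}, both $Q(V)$ and $Q(V')$ are birational to $B\times\bA^{2-\rho}$.
\item Both actions have type $(2,2)$, $C=1$, and $G$ does not embed in $\PGL_2$. Then Proposition~\ref{prop:skew} applies.
\end{itemize}
Each time, $Q(V)$ is ruled and birational to $Q(V')$. We conclude by Theorem~\ref{theo:central}(i).
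\end{proof}

The degree of an irreducible projective representation divides $|G|$. So if $4\nmid|G|$, Theorem~\ref{theo:main} classifies all faithful actions of $G$ on $\bP^3$.

\begin{coro}
\label{coro:complete}
Two faithful irreducible three-dimensional representations $U$ and $U'$ are equivariantly birational if and only if $\bP(1\oplus U)$ and $\bP(1\oplus U')$ have the same reduced class.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:centerless}, we may assume that the center $C$ is nontrivial. We argue as in \cite[Theorem 11.2]{KT}. Pull $X(1\oplus U)$ back to a standard model of $\bP(U)$ for $G/C$. The result is in standard form, and its $C$-fixed locus consists of two sections. They contribute
$$
(C,G/C\acts k(\bP(U)),(\epsilon))+(C,G/C\acts k(\bP(U)),(-\epsilon)),
$$
where $\epsilon$ is the central character. Suppose one of these is the term $\Theta_2$ for a symbol with stabilizer $H\supseteq C$. Then $Z_G(H)=G$, so $H=C$ and $b_1=b_2$. This makes $\bP(U)$ ruled, contrary to Lemma~\ref{lemm:31}(i). So both symbols are incompressible. Equality of the reduced classes therefore gives $\bP(U)\sim_G\bP(U')$ and $\epsilon'=\pm\epsilon$. By Theorem~\ref{theo:main}, $U\sim_GU'$. The converse is the invariance of the class.
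\end{proof}

\begin{exam}
\label{exam:count}
Let $n\ge3$, and let $p\equiv1\pmod3$ be a prime. We count the faithful three-dimensional representations and their birational classes.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
G&\text{Representations}&\text{Classes}\\ \hline
C_n\times\fS_4&2\varphi(n)&\varphi(n)/2\\
C_n\times\fA_5&2\varphi(n)&\varphi(n)/2\\
C_n\times\PSL_2(\bF_7)&2\varphi(n)&\varphi(n)\\
C_n\times3.\fA_6,\ \ 3\nmid n&4\varphi(n)&4\varphi(n)\\
C_p\rtimes C_3&(p-1)/3&(p-1)/6
\end{array}
$$
The first four lines give exact counts in the setting of \cite[Theorem 11.2]{KT}. They follow from Case 3, since $\fS_4$, $\fA_5$, $\PSL_2(\bF_7)$, $\fA_6$ have $1$, $1$, $2$, $4$ birational classes of transitive actions on $\bP^2$ \cite{CTZplane}. For $3.\fA_6$, the plane determines the character of the central $C_3$, which excludes the sign $-1$. The last line follows from Case 5.
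\end{exam}

\subsection*{Transitive actions}
With few exceptions, Theorem~\ref{theo:main} describes all actions on $\bP^3$ that are birational to a given intransitive one.

\begin{coro}
\label{coro:mixed}
Suppose that a faithful intransitive action on $\bP^3=\bP(V)$ is equivariantly birational to a transitive action on $\bP(V')$. Then $G$ is $\fS_4$, $\fA_5$, or $\fD_m\times\fD_{m'}$ with $m$, $m'$ odd.
\end{coro}

\begin{proof}
As before, $\alpha(V)=\alpha(V')$, so $C=C(V')=1$. Since $V'$ is irreducible, $|G|\ge16$, and no subgroup of index at most $2$ fixes a point of $\bP(V')$. Among the subgroups of $\PGL_2$, this leaves $\fS_4$ and $\fA_5$. For all other groups, $V$ has type $(3,1)$ or $(2,2)$.

For type $(3,1)$, the representation $V'$ is linear. By the proof of Theorem~\ref{theo:centerless}, $G$ is $\fA_5$ or $\PSL_2(\bF_7)$, or it has a normal abelian subgroup of index dividing $6$. Only $\fA_5$ has an irreducible representation of dimension $4$.

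For type $(2,2)$, we use the proof of Proposition~\ref{prop:skew}. In Step 2, the abelian subgroup $A$ of index $2$ fixes a point of $\bP(V)$. Then $\alpha(V')$ restricts to zero on $A$, so $A$ fixes a point of $\bP(V')$, which is excluded. In Step 3, $G\cong\fD_m\times\fD_{m'}$ with $m$, $m'$ odd.
\end{proof}

\begin{rema}
\label{rema:limit}
The method of Section~\ref{sect:torsion} breaks down when $C_3$ is replaced by $C_4$. Let $G=C_{13}\rtimes C_4$, where $C_4$ acts on $C_{13}^\vee=\bZ/13$ by $i=5$. Let $V_u$ be induced from a character $u\ne0$. This gives three transitive actions on $\bP^3$. They differ by automorphisms of $G$ that are trivial on $C_4$, so their symbols with stabilizer $C_2$ or $C_4$ agree.

Let $\ell(v)$ be the symbol $(C_{13},1\acts k(t),(v,iv))$. The fixed points of $C_{13}$ on $\bP(V_u)$ form a free $C_4$-orbit, with weights $(v+iv,v,iv)$, where $v=(i-1)u$. By \textbf{(B2)} and \textbf{(B1)}, they contribute
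$$
(v+iv,-iv,iv)+(v,iv,iv)=\ell(v).
$$
On the other hand, $G$ permutes the two lines with weights $\pm u$ and $\pm iu$. By Lemma~\ref{lemm:noname}, $\bP(V_u)$ is birational to their product times $\bP^1$. This model gives $\ell(-2u)=\ell((1+i)v)$. Since $1+i=6$ is a primitive root modulo $13$, all $\ell(v)$ are equal. Thus the three actions have the same reduced class. We do not know whether they are equivariantly birational.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk.
Torification and factorization of birational maps.
{\em J. Amer. Math. Soc.}, 15:531--572, 2002.

\bibitem{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov.
Finite quasisimple groups acting on rationally connected threefolds.
{\em Math. Proc. Cambridge Philos. Soc.}, 174:531--568, 2023.

\bibitem{CS3}
I.~Cheltsov and C.~Shramov.
Finite collineation groups and birational rigidity.
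{\em Selecta Math. (N.S.)}, 25, Paper No.~71, 2019.

\bibitem{CTZsegre}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang.
Equivariant geometry of the Segre cubic and the Burkhardt quartic, 2023.
arXiv:2308.15271.

\bibitem{CTZplane}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang.
Conjugacy classes of linear actions in the plane Cremona group, 2025.
arXiv:2508.09929.

\bibitem{CTZdp}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang.
Birational geometry of actions on del Pezzo surfaces, 2026.
arXiv:2604.20425.

\bibitem{DI}
I.~V. Dolgachev and V.~A. Iskovskikh.
Finite subgroups of the plane Cremona group.
In {\em Algebra, arithmetic, and geometry, Vol.~I}, volume 269 of {\em Progr. Math.}, pages 443--548. Birkh\"auser, 2009.

\bibitem{KM}
N.~Karpenko and A.~Merkurjev.
Essential dimension of finite $p$-groups.
{\em Invent. Math.}, 172:491--508, 2008.

\bibitem{KPT}
M.~Kontsevich, V.~Pestun, and Yu.~Tschinkel.
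Equivariant birational geometry and modular symbols.
{\em J. Eur. Math. Soc.}, 25:153--202, 2023.

\bibitem{BnG}
A.~Kresch and Yu.~Tschinkel.
Equivariant birational types and Burnside volume.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 23:1013--1052, 2022.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel.
Equivariant Burnside groups and representation theory, 2021.
arXiv:2108.00518.

\bibitem{KTstruct}
A.~Kresch and Yu.~Tschinkel.
Equivariant Burnside groups: structure and operations, 2021.
arXiv:2105.02929.

\bibitem{PSY}
A.~Pinardin, A.~Sarikyan, and E.~Yasinsky.
Linearization problem for finite subgroups of the plane Cremona group, 2024.
arXiv:2412.12022.

\bibitem{RY}
Z.~Reichstein and B.~Youssin.
A birational invariant for algebraic group actions.
{\em Pacific J. Math.}, 204:223--246, 2002.

\bibitem{TYZ}
Yu.~Tschinkel, K.~Yang, and Zh.~Zhang.
Equivariant birational geometry of linear actions, 2023.
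arXiv:2302.02296.

\end{thebibliography}

\end{document}
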